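\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\gw}[2]{\langle\!\langle\, #2 \,\rangle\!\rangle_{#1}}
\newcommand{\an}[2]{\langle #2 \rangle_{#1}}
\newcommand{\ga}{\gamma_{\alpha}}
\newcommand{\gua}{\gamma^{\alpha}}
\newcommand{\gb}{\gamma_{\beta}}
\newcommand{\gub}{\gamma^{\beta}}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\allowdisplaybreaks

\title{A necessary and sufficient condition for the vanishing of the genus-2 G-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the genus-2 G-function of a semisimple Frobenius manifold vanishes
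if and only if two tensors built from genus-0 and genus-1 primary invariants are
constant in flat coordinates. In particular, the genus-2 hypothesis in the vanishing
theorems of X.~Liu and X.~Wang follows from their other two hypotheses.
\end{abstract}

B.~Dubrovin, S.~Liu and Y.~Zhang \cite{DLZ} found that the genus-2 potential of a
semisimple Frobenius manifold splits as
\[ F_2=F_2'+G^{(2)}. \]
The summand $F_2'$ is a combination of sixteen graph contributions, each of which can be
computed in flat coordinates from genus-0 and genus-1 correlation functions. The remainder
$G^{(2)}$ is the {\bf genus-2 G-function}. It is a long expression in the canonical
coordinates $u$ and their jets $u_x$, $u_{xx}$ (see Appendix~\ref{sec:G2}). It was
conjectured in \cite{DLZ} that $G^{(2)}=0$ for $ADE$ singularities and for
$\mathbb{P}^1$-orbifolds of $ADE$ type. Y.~Fu, S.~Liu, Y.~Zhang and C.~Zhou \cite{FLZZ}
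settled the case of $A_n$ singularities. X.~Liu and X.~Wang proved the conjecture for all
$ADE$ singularities in \cite{LW1} and for the orbifolds in \cite{LW2}, in both cases by
means of a general sufficient condition. In this paper we determine exactly when
$G^{(2)}$ vanishes.

Let $M$ be a holomorphic semisimple Frobenius manifold of dimension $N$, with metric $\eta$,
flat unit $e$, Euler vector field $E$ and charge $\delta$. It is the small phase space of a
unique homogeneous cohomological field theory \cite{Gi,T}. Choose a flat frame
$\gamma_1=e,\gamma_2,\dots,\gamma_N$ with dual frame $\{\gua\}$. Repeated Greek indices are
summed. We write $\gw{g}{\cdots}$ for the genus-$g$ correlation functions restricted to $M$.
Thus $\gw{1}{\ga}$ are the first derivatives of the genus-1 G-function $G$. The conditions
of Liu and Wang are
\begin{align*}
&(C1)\qquad O:=\gw{0}{\ga\gua\gb\gub}\ \mbox{ is constant},\\
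&(C2)\qquad \gw{1}{\ga}=C\,\eta(e,\ga)\ \mbox{ for all $\alpha$, where $C$ is a constant},\\
&(C3)\qquad \gw{2}{\ga}=\gw{2}{\tau_1(\ga)}=0\ \mbox{ for all $\alpha$}.
\end{align*}
To our knowledge, the strongest criterion available so far is the following. The case $C=0$
is the main theorem of \cite{LW1}, and the general case is \cite[Theorem 0.2]{LW2}.

\begin{thm}[Liu--Wang]\label{thm:LW}
If (C1), (C2) and (C3) hold, then $G^{(2)}=0$.
\end{thm}

Condition (C3) asks for the vanishing of infinitely many genus-2 invariants. In
\cite{LW1,LW2} it is a separate hypothesis, which has to be checked in each example.
We show that it can be deleted, and that after a slight weakening of (C2) the remaining
hypotheses are also necessary. The weaker condition is
\[ (C2')\qquad \gw{1}{\gua}\,\gw{0}{\ga\gb\gamma_\sigma}\ \mbox{ is constant for all $\beta$ and $\sigma$}. \]
It says that quantum multiplication by the gradient of $G$ has a constant matrix in flat
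coordinates. Under (C2) this matrix is $C$ times the identity. Our main result is

\begin{thm}\label{thm:main}
For any semisimple Frobenius manifold, the following are equivalent:
\begin{enumerate}
\item[(a)] $G^{(2)}=0$;
\item[(b)] $G^{(2)}$ does not depend on $u_{xx}$;
\item[(c)] conditions (C1) and (C2$'$) hold.
\end{enumerate}
\end{thm}

The central step is a vanishing theorem in genus 2 whose hypotheses involve only lower genera.

\begin{thm}\label{thm:C3}
Conditions (C1) and (C2$'$) imply (C3). In particular, (C1) and (C2) imply (C3).
\end{thm}

In many situations the criterion simplifies further.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(i)] Suppose that $0$ and $e$ are the only flat idempotent vector fields on $M$.
Then $G^{(2)}=0$ if and only if (C1) and (C2) hold.
\item[(ii)] Suppose that $\delta\neq1$. Then $G^{(2)}=0$ if and only if $G$ is constant and $O=0$.
\item[(iii)] On the orbit space of an irreducible finite Coxeter group, $G^{(2)}=0$ if and
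only if the group is of type $A$, $D$ or $E$.
\end{enumerate}
\end{cor}

Necessity in Theorem~\ref{thm:main} comes from a closed formula for the coefficients of
$u_{xx}$ in $G^{(2)}$ (Proposition~\ref{prop:Gi}). We obtain it by carrying out the
computation of \cite[Section 2.2]{LW1} with no hypotheses. A formula of the same kind for
another coefficient, $G^{(2)}_{ij}$, is given in \cite[Section 2.1]{LW2}, where it is taken
as evidence that (C2) is natural.

Sufficiency comes from Theorem~\ref{thm:C3} together with Theorem~\ref{thm:LW}, which we
use and do not reprove. To prove Theorem~\ref{thm:C3}, we regard the genus-2 invariants with
one $\psi$-class as a vector field $y$ on $M$. We compute the derivatives of $y$ along $E$
and $E\circ E$ twice, from the Belorousski--Pandharipande relation and from the Virasoro
constraints. The two answers force $y$ and $E\circ y$ into a parallel isotropic subbundle,
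and one more differentiation gives $y\circ y=0$. The idea of inserting idempotents into the
Belorousski--Pandharipande relation and combining the result with homogeneity is due to
X.~Liu \cite{L07}.

Section~\ref{sec:prel} collects the formulas that we need. Theorems~\ref{thm:main}
and~\ref{thm:C3} are proved in Section~\ref{sec:main}, and Corollary~\ref{cor:main} in
Section~\ref{sec:cor}. Section~\ref{sec:rem} shows by examples that neither (C1) nor
(C2$'$) can be omitted. The appendix records the relevant part of the definition of $G^{(2)}$.

\section{Preliminaries}\label{sec:prel}

All the conditions above are analytic identities. We may therefore replace $M$ by a small
ball on which the canonical coordinates $u_1,\dots,u_N$ are pairwise distinct.

\subsection{Canonical coordinates}

The facts in this subsection can be found in \cite{D} and \cite[Section 1]{LW1}.
Let $\nabla$ be the Levi-Civita connection of $\eta$ and $\Delta$ its Laplacian. Put
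\[ U=E\circ,\qquad \mu=1-\tfrac{\delta}{2}-\nabla E,\qquad E^k=U^ke. \]
The endomorphism $\mu$ is parallel and skew, and $\mu e=-\frac\delta2e$.
The fields $\p_i=\p/\p u_i$ are the idempotents. As in \cite{LW1}, set
\[ g_i=h_i^2=\eta(\p_i,\p_i),\qquad r_{ij}=\frac{\p_jh_i}{h_j}=r_{ji}, \]
where $i=j$ is allowed. The functions $g_i$ and $r_{ij}$ are homogeneous in $u$ of degrees
$-\delta$ and $-1$.

We write vector fields as columns in the orthonormal frame $\{\p_i/h_i\}$. Then $e=(h_i)$,
multiplication by $b=\sum b^i\p_i$ is the matrix $b\circ=\diag(b^i)$, and $r=(r_{ij})$ is a
symmetric endomorphism. We have
\begin{equation}\label{eq:frame}
re=0,\qquad \mu=[r,U],\qquad \nabla_ab=a(b)-[r,a\circ]\,b,
\end{equation}
where $a(b)$ is the entrywise derivative. Since $a\circ$ and $b\circ$ commute, it follows that
\begin{equation}\label{eq:dmult}
\nabla_a(b\circ)=\diag\big(a(b^i)\big)-\big[[r,b\circ],a\circ\big].
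\end{equation}
Let $M_k=[r,U^k]$. This endomorphism is skew, $M_1=\mu$ and $M_2=\mu U+U\mu$. Taking $b=E^k$
in \eqref{eq:dmult} gives
\begin{equation}\label{eq:dE}
\nabla_aU=a\circ-[\mu,a\circ],\qquad \nabla_aE^k=kU^{k-1}a-M_ka+a\circ M_ke.
\end{equation}

Define
\[ p_i=\sum_l\frac{r_{il}}{h_l},\qquad \sigma_{ij}=\sum_lr_{il}r_{jl},\qquad
\nu_{ij}=\sum_l\frac{r_{il}r_{jl}}{g_l},\qquad H_i=\frac12\sum_l(u_i-u_l)r_{il}^2, \]
and $\theta_{ij}=\p_ir_{ij}-r_{ii}r_{ij}$ for $i\neq j$. Then
$\theta_{ij}+\theta_{ji}=-\sigma_{ij}$ and
\begin{equation}\label{eq:dr}
\p_kr_{ij}=r_{ik}r_{jk}+\begin{cases}
0, & i,j,k\mbox{ distinct},\\
\theta_{ij}, & k=i\neq j,\\
\theta_{ik}h_k/h_i, & i=j\neq k,\\
-2\sigma_{ii}+\sum_{l\neq i}\theta_{li}h_l/h_i, & i=j=k.
\end{cases}
\end{equation}
Genus-0 four-point functions of idempotents vanish if three of the indices are distinct, and
\begin{equation}\label{eq:4pt}
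\gw{0}{\p_i\p_i\p_i\p_j}=-h_ih_jr_{ij}\ \ (\mbox{all } i,j),\qquad
\gw{0}{\p_i\p_i\p_j\p_j}=h_ih_jr_{ij}\ \ (i\neq j).
\end{equation}
The function $L=\sum_iu_i$ satisfies $dL(a)=\tr(a\circ)=\gw{0}{a\,\gua\ga}$. Hence
\begin{equation}\label{eq:O}
O=\Delta L=\sum_{j,k}\frac{r_{jk}}{h_jh_k}-2\sum_j\frac{r_{jj}}{g_j}.
\end{equation}

Let $\xi=\sum\xi_i\p_i$ be the gradient of $G$. In this notation (C2) reads $\xi=Ce$, and
(C2$'$) reads $\nabla(\xi\circ)=0$. By \cite{DZ1}, $e(G)=0$ and
\begin{equation}\label{eq:dG}
\p_iG=g_i\xi_i=H_i-\frac{h_ip_i}{24}.
\end{equation}
For $i\neq j$, the Hessian $\phi_{ij}=\nabla^2G(\p_i,\p_j)$ is given by
\begin{equation}\label{eq:phi}
-24\phi_{ij}=\Pi_{ij}+24h_ih_jr_{ij}(\xi_i+\xi_j),
\end{equation}
where
\[ \Pi_{ij}=\theta_{ij}\frac{h_j}{h_i}+\theta_{ji}\frac{h_i}{h_j}-12r_{ij}^2
-h_ih_j\nu_{ij}+r_{ij}(h_jp_i+h_ip_j). \]

\subsection{Universal equations}

Let $\Lambda_{g,n}$ be the classes of the cohomological field theory at a point of $M$.
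The ancestor correlators
\[ \an{g}{a_1z^{k_1},\dots,a_nz^{k_n}}
=\int_{\Mbar_{g,n}}\Lambda_{g,n}(a_1,\dots,a_n)\,\psi_1^{k_1}\cdots\psi_n^{k_n} \]
are tensors on $M$. They are zero in the unstable range, and they satisfy the string and
dilaton equations. An insertion $az^k$ corresponds to $T^k(a)$ in the notation of
\cite{L07,LW1}. For flat $a_i$,
\begin{equation}\label{eq:der}
b\,\an{g}{a_1z^{k_1},\dots,a_nz^{k_n}}=\an{g}{b,a_1z^{k_1},\dots,a_nz^{k_n}}
-\sum_{i:\,k_i>0}\an{g}{\dots,(b\circ a_i)z^{k_i-1},\dots}.
\end{equation}
Define a 1-form $\omega$, a vector field $y$ and a function $\Phi$ by
\[ \omega(a)=\eta(y,a)=\an{2}{az},\qquad \Phi=\tfrac12\,\omega(e). \]
By \eqref{eq:der} and the dilaton equation,
\begin{equation}\label{eq:omega}
\an{2}{a}=d\Phi(a),\qquad \an{2}{az,b}=(\nabla_b\omega)(a)+d\Phi(a\circ b).
\end{equation}
Since $\gw{2}{\tau_1(a)}=\omega(a)+\gw{0}{a\,\gua}\,d\Phi(\ga)$, condition (C3) is equivalent
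to $y=0$.

The genus-1 topological recursion relation is
\begin{equation}\label{eq:TRR}
\an{1}{az,b_1,\dots,b_n}=\frac1{24}\an{0}{a,b_1,\dots,b_n,\gua,\ga}
+\sum_{\emptyset\neq I\subset\{1,\dots,n\}}\an{0}{a,b_I,\gua}\an{1}{\ga,b_{I^c}}.
\end{equation}
In genus 2 we use three tautological relations, in the form given in \cite{Ge,BP,L07}.
Mumford's relation is
\begin{align}
\an{2}{az^2}={}&\frac7{10}\an{0}{a,\gua,\gub}\an{1}{\ga}\an{1}{\gb}
+\frac1{10}\an{0}{a,\gua,\gub}\an{1}{\ga,\gb}
-\frac1{240}\an{0}{\gua,\ga,\gub}\an{1}{a,\gb}\nonumber\\
&+\frac{13}{240}\an{0}{a,\gua,\ga,\gub}\an{1}{\gb}
+\frac1{960}\an{0}{a,\gua,\ga,\gub,\gb}.\label{eq:Mum}
\end{align}
It comes from an identity of classes on $\Mbar_{2,1}$. Multiplying that identity by $\psi_1$
shows that $a$ may be replaced by $az$ on both sides. Pulling it back to $\Mbar_{2,2}$ and
multiplying by $\psi_2$ shows that an extra insertion $bz$ may be added on the left and
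distributed by the Leibniz rule on the right.

Getzler's relation is
\begin{equation}\label{eq:Get}
\an{2}{az,bz}=3\,\omega(a\circ b)+A(a,b).
\end{equation}
The Belorousski--Pandharipande relation, rewritten with the help of \eqref{eq:omega}, is
\begin{equation}\label{eq:BP}
2\,d\Phi(a\circ b\circ c)-2\an{0}{a,b,c,y}+d\omega(a,b\circ c)+d\omega(b,c\circ a)
+d\omega(c,a\circ b)=B(a,b,c),
\end{equation}
where $d\omega(a,b)=(\nabla_a\omega)(b)-(\nabla_b\omega)(a)$. All we need to know about $A$
and $B$ is their shape. They are linear combinations of contributions of stable graphs of
genus 2 with two edges, and with two and three legs respectively. Every vertex has genus $0$
or $1$ and carries a primary correlator.

Finally, we need the Virasoro constraints. They hold in the semisimple case by the work of
Givental and Teleman \cite{Gi,T}, and we use the ancestor form stated in
\cite[Theorem 1(3)]{GZ}. For $k\geq1$ put
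\[ D_k=z^{-1}\Big(z^2\p_z+\big(\mu+\tfrac12\big)z+U\Big)^k,\qquad
\cP_k=\sum_{l\geq0}\Big[D_k\big((-z)^{-l-1}\gua\big)\Big]_+\otimes\ga z^l, \]
where $[\ \cdot\ ]_+$ discards negative powers of $z$. The tensor $\cP_k$ is symmetric, and
we write it as $\cP_k'\otimes\cP_k''$. Let $\mathcal F_g(s)$ be the genus-$g$ ancestor
potential. The genus-2 part of the $L_{k-1}$-constraint is
\[ \p_{[D_k(s-ez)]_+}\mathcal F_2+\frac12\,\p_{\cP_k'}\p_{\cP_k''}\mathcal F_1
+\frac12\sum_{g+g'=2}\p_{\cP_k'}\mathcal F_{g}\;\p_{\cP_k''}\mathcal F_{g'}=0. \]
Take its value at $s=0$, and its derivative at $s=0$ in the direction $az$. Only unstable
genus-0 correlators occur, so we get
\begin{align}
\an{2}{D_k(ez)}&=\tfrac12\an{1}{\cP_k',\cP_k''}+\tfrac12\an{1}{\cP_k'}\an{1}{\cP_k''},
\label{eq:V0}\\
\an{2}{D_k(ez),az}-\an{2}{D_k(az)}&=\tfrac12\an{1}{\cP_k',\cP_k'',az}
+\an{1}{\cP_k',az}\an{1}{\cP_k''}.\label{eq:V1}
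\end{align}
Only $k\leq3$ will be used. Direct expansion gives
\begin{equation}\label{eq:Dk}
D_k(az)=U^ka+\Big(M_k+\tfrac{3k}2U^{k-1}\Big)az+
\begin{cases}
0,&k=1,\\
(\mu+\frac52)(\mu+\frac32)az^2,&k=2,\\
Kaz^2+(\mu+\frac72)(\mu+\frac52)(\mu+\frac32)az^3,&k=3,
\end{cases}
\end{equation}
and, with $P(\mu)=(\mu+\frac32)(\frac14-\mu^2)$,
\begin{equation}\label{eq:Pk}
\begin{gathered}
\cP_1=0,\qquad \cP_2=\big(\tfrac14-\mu^2\big)\gua\otimes\ga,\\
\cP_3=P(\mu)\gua z\otimes\ga+\ga\otimes P(\mu)\gua z+K'\gua\otimes\ga.
\end{gathered}
\end{equation}
Here $K$ and $K'$ are linear combinations of terms $\mu^iU\mu^j$ with numerical coefficients.

\section{Proof of the main theorem}\label{sec:main}

\subsection{A formula for $G_i^{(2)}$}

Let $G^{(2)}_i$ be the coefficient of $u_{i,xx}$ in $G^{(2)}$, and put
$\kappa_{ik}=h_ih_kr_{ik}(\xi_i-\xi_k)$.

\begin{prop}\label{prop:Gi}
On every semisimple Frobenius manifold,
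\[ 5760\,G^{(2)}_i=\p_iO+24\sum_{k\neq i}\left\{\frac{\kappa_{ik}-\phi_{ik}}{g_k}
-\frac{14\,\phi_{ik}}{g_i}+\frac{\kappa_{ik}-3\phi_{ik}}{g_i}\,\frac{u_{k,x}}{u_{i,x}}\right\}. \]
\end{prop}
{\bf Proof}: Fix $i$ and abbreviate $h=h_i$, $g=g_i$, $p=p_i$, $\rho=r_{ii}$. Introduce
\[ S_1=\sum_{k\neq i}\frac{\theta_{ik}}{hh_k},\qquad S_2=\sum_{k\neq i}\frac{\theta_{ki}}{hh_k},\qquad
S_3=\sum_{k\neq i}\frac{\theta_{ki}h_k}{h^3},\qquad S_4=\sum_{k\neq i}\frac{\theta_{ki}h}{h_k^3}, \]
\[ Y=\frac1h\sum_kr_{ik}p_k,\qquad Z=h\sum_k\frac{r_{ik}p_k}{g_k},\qquad
W=h\sum_k\frac{r_{ik}r_{kk}}{h_k^3}. \]
Recall from Appendix~\ref{sec:G2} that $G_i^{(2)}=G^{(2)}_{i,1}+G^{(2)}_{i,2}$.
Since $\p_x=\sum_ku_{k,x}\p_k$ on functions of $u$, we can write
$5760\,G^{(2)}_{i,1}=\sum_kR_k\,u_{k,x}/u_{i,x}$.

Let $k\neq i$. By \eqref{eq:dr}, the ten terms of $G^{(2)}_{i,1}$ contribute, in order,
\begin{align*}
R_k={}&\frac{96r_{ik}h_kH_i}{h^3}-\frac{7\rho r_{ik}h_k}{h^3}+\frac{48r_{ik}H_k}{hh_k}
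-\frac{r_{ik}h_k}{g}\Big(p-\frac\rho h\Big)-\frac{5r_{ik}r_{kk}}{hh_k}\\
&+\frac{3(\theta_{ik}+\rho r_{ik})h_k}{h^3}
+\Big\{\frac{\theta_{ki}}{hh_k}+\frac{r_{ik}}h\Big(p_k-\frac{r_{ik}}h\Big)\Big\}
+\frac{2(\theta_{ki}+r_{kk}r_{ik})}{hh_k}\\
&-\frac{35r_{ik}^2}g-\frac{3h_k}h\Big(\nu_{ik}-\frac{\rho r_{ik}}g-\frac{r_{ik}r_{kk}}{g_k}\Big).
\end{align*}
The terms in $\rho r_{ik}$ cancel, and so do those in $r_{ik}r_{kk}$. Substituting
$H_j=g_j\xi_j+h_jp_j/24$ and using \eqref{eq:phi}, we obtain
\begin{equation}\label{eq:Rk}
R_k=\frac{3\,\Pi_{ik}}g+\frac{r_{ik}h_k}h(96\xi_i+48\xi_k)=\frac{24}g(\kappa_{ik}-3\phi_{ik}).
\end{equation}

In the same way,
\begin{align*}
R_i={}&\frac{96\rho H_i}g-\frac{4\rho^2}g+S_1-3\nu_{ii},\\
5760\,G^{(2)}_{i,2}={}&-\frac{432\rho H_i}g+\frac{38\rho^2}g+2S_1+14S_2-15S_3
-2\sum_{l\neq i}\frac{hr_{il}}{g_l}\Big(p_l-\frac{r_{ll}}{h_l}\Big)\\
&+\sum_{k\neq i}\Big\{\frac{r_{ik}(48H_i+336H_k-2\rho)}{hh_k}+\frac{2hr_{ik}r_{kk}}{h_k^3}
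-\frac{152r_{ik}^2}g+\frac{4r_{ik}^2}{g_k}\Big\}.
\end{align*}
Add these two expressions, substitute for $H_j$, and use $\rho=-\sum_{k\neq i}r_{ik}h_k/h$ in
the term containing $\rho\xi_i$. The result is
\begin{align}
R_i+5760\,G^{(2)}_{i,2}={}&3S_1+14S_2-15S_3+2p^2-\frac{30\rho p}h+\frac{180\rho^2}g\nonumber\\
&-\frac{152\sigma_{ii}}g+\nu_{ii}+14Y-2Z+4W+\Xi,\label{eq:Ri}
\end{align}
where
\[ \Xi=\sum_{k\neq i}r_{ik}\Big\{48\,\xi_i\frac h{h_k}+336\,(\xi_i+\xi_k)\frac{h_k}h\Big\}. \]

We compare this with $\p_iO$. By \eqref{eq:dr},
\begin{align*}
\p_i\sum_{j,k}\frac{r_{jk}}{h_jh_k}&=p^2+2S_1+S_3+S_4-\frac{2\sigma_{ii}}g-2Z,\\
\p_i\sum_j\frac{r_{jj}}{g_j}&=\nu_{ii}+S_3+S_4-\frac{2\sigma_{ii}}g-2W.
\end{align*}
So \eqref{eq:O} gives
\begin{equation}\label{eq:dO}
\p_iO=2S_1-S_3-S_4+p^2+\frac{2\sigma_{ii}}g-2\nu_{ii}-2Z+4W.
\end{equation}
The identity $re=0$ implies $\sum_k\sigma_{ik}h_k=\sum_k\nu_{ik}h_k=0$. In particular
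$\sum_{k\neq i}\theta_{ik}h_k/h^3=\sigma_{ii}/g-S_3$. We also have $h\sum_k\nu_{ik}/h_k=Z$.
Therefore
\begin{align}
\sum_{k\neq i}\frac{\Pi_{ik}}g&=S_2-S_3-\frac{11\sigma_{ii}}g+\frac{12\rho^2}g+\nu_{ii}+Y
-\frac{2\rho p}h,\label{eq:I}\\
\sum_{k\neq i}\frac{\Pi_{ik}}{g_k}&=S_1+S_4-11\nu_{ii}+\frac{12\rho^2}g+p^2
-\frac{2\rho p}h.\label{eq:II}
\end{align}
The sum of \eqref{eq:dO}, $14$ times \eqref{eq:I}, and \eqref{eq:II} is the right hand side of
\eqref{eq:Ri} without $\Xi$. Using \eqref{eq:phi} once more, we find
\begin{align*}
R_i+5760\,G^{(2)}_{i,2}&=\p_iO+\sum_{k\neq i}\Big(\frac{14}g+\frac1{g_k}\Big)\Pi_{ik}+\Xi\\
&=\p_iO+24\sum_{k\neq i}\Big\{\frac{\kappa_{ik}-\phi_{ik}}{g_k}-\frac{14\,\phi_{ik}}g\Big\}.
\end{align*}
Together with \eqref{eq:Rk}, this is the asserted formula. $\Box$

\subsection{Necessity of (C1) and (C2$'$)}\label{sec:nec}

In Theorem~\ref{thm:main}, (a) trivially implies (b). Assume (b), that is, $G_i^{(2)}=0$ for
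all $i$. The jets $u_{k,x}$ are independent variables, so Proposition~\ref{prop:Gi} gives
$\kappa_{ik}=3\phi_{ik}$ for all $i\neq k$. Since $\kappa$ is antisymmetric and $\phi$ is
symmetric,
\[ \kappa_{ik}=\phi_{ik}=0\qquad(i\neq k). \]
The proposition now gives $\p_iO=0$ for all $i$, which is (C1).

Because $e$ is flat and $e(G)=0$, we have $\nabla^2G(\p_i,e)=0$. Hence the diagonal entries of
$\nabla^2G$ vanish too, and $\xi$ is flat. The equations $\kappa_{ik}=0$ say that
$[r,\xi\circ]=0$. By \eqref{eq:dmult}, $\nabla_a(\xi\circ)$ is then a diagonal matrix. It sends
$e$ to $\nabla_a\xi=0$, and no entry of $e$ is zero. Thus $\nabla(\xi\circ)=0$, which is
(C2$'$). So (b) implies (c).

\subsection{The universal equations under (C1) and (C2)}

In this subsection and the next we assume (C1) and (C2). Then $\an{1}{a}=C\eta(e,a)$, and
primary genus-1 correlators with two or more insertions vanish. A primary genus-0 correlator
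with four or more insertions vanishes if one of them is $e$. So \eqref{eq:TRR} gives
\begin{equation}\label{eq:g1}
\an{1}{az}=\frac{dL(a)}{24},\qquad \an{1}{az,b}=\frac{\nabla^2L(a,b)}{24}+C\eta(a,b),\qquad
\an{1}{az,b,c}=\frac{\nabla^3L(a,b,c)}{24}.
\end{equation}
Inside traces we regard $\nabla^2L$ as a symmetric endomorphism.

\begin{lem}\label{lem:const}
\begin{enumerate}
\item[(i)] $C\eta(e,e)=0$ and $C(\delta-1)=0$. The function $C\eta(e,E)$ is constant.
\item[(ii)] For every polynomial $Q$ of degree at most $3$, the function
$\tr\big(Q(\mu)\nabla^2L\big)$ is constant.
\end{enumerate}
\end{lem}
{\bf Proof}: The first identity is $e(G)=0$. By \eqref{eq:dG}, $Cg_i=\p_iG$ is homogeneous of
degree $-1$, whereas $g_i$ has degree $-\delta$. This gives the second identity. The gradient
of $\eta(e,E)$ is $(1-\delta)e$, which completes the proof of (i).

In (ii), odd powers of $\mu$ are skew and contribute nothing, and $\tr\nabla^2L=O$ is constant.
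It remains to treat $J=\tr(\mu^2\nabla^2L)$. Since $\mu_{ij}=(u_j-u_i)r_{ij}$, we have
\[ \sum_iu_i^2H_i=\frac14\sum_{i,j}(u_i+u_j)\mu_{ij}^2=-\frac12\tr(\mu^2U),\qquad
\sum_iu_i^2h_ip_i=dL(M_2e). \]
Moreover $M_2e=(\mu-\frac\delta2)E$. So \eqref{eq:dG} yields the formula of \cite{DZ2} for
the derivative of $G$ along $E^2$, which under (C2) reads
\begin{equation}\label{eq:E2G}
C\eta(E,E)=-\frac12\tr(\mu^2U)-\frac1{24}\,dL\Big(\big(\mu-\tfrac\delta2\big)E\Big).
\end{equation}
We apply $\Delta$ to this equation. The field $E$ is affine in flat coordinates, so the left
hand side gives a constant. By \eqref{eq:dE}, the derivative of $\tr(\mu^2U)$ along $a$ is
$\tr(\mu^2a\circ)=\an{0}{\mu^2\gub,\gb,a}$. Hence $\Delta\tr(\mu^2U)=J$. Since $dO=0$,
\[ \Delta\,dL\Big(\big(\mu-\tfrac\delta2\big)E\Big)
=2\tr\Big(\nabla^2L\,\big(\mu-\tfrac\delta2\big)\big(1-\tfrac\delta2-\mu\big)\Big)
=-2J-\delta\big(1-\tfrac\delta2\big)O. \]
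Thus $-\frac5{12}J+\frac{\delta(2-\delta)}{48}O$ is constant, and so is $J$. $\Box$

\begin{lem}\label{lem:AB}
The tensors $A$ and $B$ in \eqref{eq:Get} and \eqref{eq:BP} vanish. Moreover,
\[ \an{2}{az^2}=\frac7{10}C^2\eta(e,a),\qquad \an{2}{ez^3}=\frac{CN}{20}+\frac O{480},\qquad
\an{2}{ez^2,az}=\frac{21}{10}C^2\eta(e,a). \]
\end{lem}
{\bf Proof}: Consider a graph occurring in $A$ or $B$, with $n\geq2$ legs. It contributes zero
if it has a genus-1 vertex of valence at least $2$. Otherwise, since the graph has genus 2 and
two edges, it has exactly one vertex of genus $0$. That vertex carries all the legs and has
valence at least $4$. A genus-1 vertex attached to it inserts $\xi=Ce$, so the contribution is
again zero. If there is no genus-1 vertex, both edges are loops and the contribution is
$\nabla^nO=0$. Hence $A=B=0$.

In \eqref{eq:Mum} only the first term survives, which gives the first formula.

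Replace $a$ by $ez$ in \eqref{eq:Mum}. The first two terms vanish because $\psi=0$ on
$\Mbar_{0,3}$. By the dilaton equation the other three equal $-CN/240$, $13CN/240$ and $2O/960$.
This gives the second formula.

For the third formula, evaluate \eqref{eq:Mum} at $e$ and add the insertion $az$. By the string
equation, the first term becomes
\[ \frac7{10}\Big(C^2\an{0}{e,e,e,az}+2C\an{1}{e,az}\Big)=\frac{21}{10}C^2\eta(e,a). \]
The second and fifth terms become $dO(a)/240$ and $dO(a)/960$, and both are zero. In the third
term we have $\an{1}{e,\gb}=0$ and $\an{1}{e,\gb,az}=\an{1}{\gb,a}=0$. In the fourth we have
$\an{0}{e,\gua,\ga,\gub}=0$ and $\an{0}{e,\gua,\ga,e,az}=\an{0}{\gua,\ga,e,a}=0$. $\Box$

\subsection{Vanishing of $y$}

The first assertion of the next lemma also follows from \cite[Theorem 0.1]{L07}, and the proof
is the one given there.

\begin{lem}\label{lem:Phi}
We have $\Phi=0$ and $ry=0$. Furthermore, for all $a$ and $b$,
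\begin{equation}\label{eq:curl}
d\omega(b,a)=2\,\eta\big([r,y\circ]\,b,\,a\big).
\end{equation}
\end{lem}
{\bf Proof}: Write $y=\sum w_i\p_i$. Take $a=b=c=\p_i$ in \eqref{eq:BP}. Since $B=0$,
equation \eqref{eq:4pt} gives
\[ \p_i\Phi=-h_i\sum_jr_{ij}h_jw_j. \]
In other words, the gradient of $\Phi$ is $-ry$. As $rE=\mu e$, it follows that
\[ E(\Phi)=-\eta(\mu e,y)=\delta\,\Phi. \]
On the other hand, \eqref{eq:V0} with $k=1$ says $E(\Phi)+(3-\delta)\Phi=0$. Hence $\Phi=0$, and
then $ry=0$.

Now take $a=b=\p_i$ and $c=\p_j$ in \eqref{eq:BP}, with $i\neq j$. We get
\[ d\omega(\p_j,\p_i)=2\an{0}{\p_i,\p_i,\p_j,y}=2h_ih_jr_{ij}(w_j-w_i), \]
which is \eqref{eq:curl}. $\Box$

\begin{lem}\label{lem:fk}
The functions $\omega(E)$ and $\omega(E^2)$ are constant.
\end{lem}
{\bf Proof}: We use \eqref{eq:V0} for $k=2,3$, together with \eqref{eq:Dk} and \eqref{eq:Pk}.
By Lemma~\ref{lem:Phi}, $\an{2}{E^k}=0$ and
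\[ \omega(M_ke)=\eta(ry,U^ke)-\eta(y,U^kre)=0. \]
So the terms of order $0$ and $1$ in $D_k(ez)$ contribute $\frac{3k}2\,\omega(E^{k-1})$. It is
enough to check that all other terms in \eqref{eq:V0} are constant. We use repeatedly that $e$
is an eigenvector of the skew endomorphism $\mu$.

For $k=2$, the remaining terms on both sides are multiples of $C^2\eta(e,e)=0$.

For $k=3$, Lemma~\ref{lem:AB} shows that the remaining terms on the left are
$\frac7{10}C^2\eta(e,Ke)$ and a constant multiple of $\an{2}{ez^3}$, which is itself constant.
By \eqref{eq:g1}, the right hand side is
\[ \frac1{24}\tr\big(P(\mu)\nabla^2L\big)+C\tr P(\mu)+\frac C{24}\,dL\big(P(\mu)e\big)
+\frac12C^2\eta(e,K'e). \]
Both $\eta(e,Ke)$ and $\eta(e,K'e)$ are constant multiples of $\eta(e,E)$, and $dL(e)=N$.
So all these terms are constant by Lemma~\ref{lem:const}. $\Box$

\begin{lem}\label{lem:eigen}
We have $\mu y=-y$ and $\mu Uy=-Uy$.
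\end{lem}
{\bf Proof}: Let $k\in\{1,2\}$. We compute $\nabla_{E^k}y$ in two ways.

First, $\eta(y,E^k)$ is constant by Lemma~\ref{lem:fk}. So \eqref{eq:dE} gives
\begin{align*}
d\omega(E^k,a)&=\eta(\nabla_{E^k}y,a)+\eta(y,\nabla_aE^k)\\
&=\eta\big(\nabla_{E^k}y+kU^{k-1}y+M_ky+y\circ M_ke,\;a\big).
\end{align*}
Since $ry=re=0$, we have $[r,y\circ]E^k=M_ky-y\circ M_ke$. Therefore \eqref{eq:curl} implies
\begin{equation}\label{eq:first}
\nabla_{E^k}y=-kU^{k-1}y+M_ky-3\,y\circ M_ke.
\end{equation}

Second, we use \eqref{eq:V1}. Its right hand side is zero for $k=1$. For $k=2$ and flat $a$,
equation \eqref{eq:g1} shows that it equals
\[ \frac1{48}\,a\Big(\tr\big((\tfrac14-\mu^2)\nabla^2L\big)\Big)
+\frac{C(1-\delta^2)}4\,\an{1}{e,az}, \]
which is zero by Lemma~\ref{lem:const}. For $k=2$ the terms of order $z^2$ in \eqref{eq:Dk}
contribute
\[ \an{2}{(\mu+\tfrac52)(\mu+\tfrac32)ez^2,\,az}-\an{2}{(\mu+\tfrac52)(\mu+\tfrac32)az^2} \]
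to the left hand side. By Lemma~\ref{lem:AB} this is zero if $C=0$. If $C\neq0$, then $\delta=1$
and $\mu e=-\frac12e$, so it equals
\[ \Big(2\cdot\frac{21}{10}-6\cdot\frac7{10}\Big)C^2\eta(e,a)=0. \]
We evaluate the other terms by \eqref{eq:omega} and \eqref{eq:Get}, with $\Phi=0$ and $A=0$.
For both values of $k$, equation \eqref{eq:V1} becomes
\[ (\nabla_{E^k}\omega)(a)+3\,\omega\Big(a\circ\big(M_k+\tfrac{3k}2U^{k-1}\big)e\Big)
-\omega\Big(\big(M_k+\tfrac{3k}2U^{k-1}\big)a\Big)=0. \]
Since $M_k$ is skew, this is equivalent to
\begin{equation}\label{eq:second}
\nabla_{E^k}y=-3kU^{k-1}y-M_ky-3\,y\circ M_ke.
\end{equation}

Comparing \eqref{eq:first} with \eqref{eq:second}, we find $M_ky=-kU^{k-1}y$. For $k=1$ this is
$\mu y=-y$. For $k=2$ it is $\mu Uy+U\mu y=-2Uy$, and hence $\mu Uy=-Uy$. $\Box$

\begin{prop}\label{prop:y}
Under (C1) and (C2), we have $y=0$.
\end{prop}
{\bf Proof}: The subbundle $V=\ker(\mu+1)$ is parallel because $\mu$ is parallel, and isotropic
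because $\mu$ is skew. By Lemma~\ref{lem:eigen}, both $y$ and $Uy$ are sections of $V$, and so
is $\nabla_ay$ for every $a$. Thus
\[ \eta(y,Uy)=0,\qquad \eta(\nabla_ay,Uy)=0. \]
Differentiate the first identity along $a$, and use the second together with \eqref{eq:dE}.
We obtain
\[ 0=\eta\big(y,(\nabla_aU)y\big)=\eta(y,a\circ y)+\eta(\mu y,a\circ y)+\eta(y,a\circ\mu y)
=-\eta(y\circ y,a). \]
So $y\circ y=0$. A semisimple algebra has no nonzero nilpotent element, and therefore $y=0$. $\Box$

\subsection{Sufficiency of (C1) and (C2$'$)}\label{sec:suff}

It remains to pass from (C2) to (C2$'$).

\begin{lem}\label{lem:split}
If (C2$'$) holds, then $M$ is locally a product of semisimple Frobenius manifolds $M_I$ of charge
$\delta$, each of which satisfies (C2). The tensors $dG$, $O$, $\omega$ and the function
$G^{(2)}$ of $M$ are the sums of those of the factors.
\end{lem}
{\bf Proof}: The two terms on the right of \eqref{eq:dmult} are respectively diagonal and
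off-diagonal. So $\nabla(\xi\circ)=0$ implies that the $\xi_i$ are constant and that
$r_{ij}(\xi_i-\xi_j)=0$. Partition $\{1,\dots,N\}$ into classes $I$ according to the value of
$\xi_i$. Then $r_{ij}=0$ whenever $i$ and $j$ lie in different classes. Hence, for $i\in I$, the
function $h_i$ depends only on the $u_j$ with $j\in I$.

The fields $\p_i$ with $i\in I$ span an eigenbundle of $\xi\circ$. These eigenbundles are parallel
and mutually orthogonal, and each is an ideal. So $(u_i,h_i)_{i\in I}$ defines a Frobenius manifold
$M_I$, with flat unit $e_I=\sum_{i\in I}\p_i$ and Euler field $\sum_{i\in I}u_i\p_i$, and $M$ is
the product of the $M_I$.

Additivity of $O$ and $dG$ is clear from \eqref{eq:O} and \eqref{eq:dG}. In particular, the gradient
of the G-function of $M_I$ is a constant multiple of $e_I$. In each monomial of the formula for
$G^{(2)}$ in \cite[Appendix A]{DLZ}, any two indices are joined by a chain of rotation coefficients
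or their derivatives. Monomials involving two classes therefore vanish, and $G^{(2)}$ is additive.
Finally, the uniqueness in \cite{T} shows that the cohomological field theory of $M$ is the direct
sum of those of the $M_I$, so $\omega$ is additive. $\Box$

\medskip
Assume now (C1) and (C2$'$). The functions $O$ of the factors $M_I$ depend on disjoint sets of
variables and have a constant sum, so each of them is constant. Thus every $M_I$ satisfies (C1) and
(C2). By Proposition~\ref{prop:y}, $\omega=0$ on every $M_I$, and hence on $M$. This proves
Theorem~\ref{thm:C3}.

Every $M_I$ now satisfies all three hypotheses of Theorem~\ref{thm:LW}, so its genus-2 G-function is
zero. By Lemma~\ref{lem:split}, $G^{(2)}=0$ on $M$. Thus (c) implies (a), and with
Section~\ref{sec:nec} the proof of Theorem~\ref{thm:main} is complete.

\section{Proof of Corollary~\ref{cor:main}}\label{sec:cor}

(i) Suppose that (C2$'$) holds. The fields $e_I$ in the proof of Lemma~\ref{lem:split} are flat
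idempotents. They are defined on all of $M$, being the images of $e$ under the spectral projectors of
the parallel endomorphism $\xi\circ$. So there is only one class $I$, and (C2) holds. Conversely, (C2)
always implies (C2$'$). The claim now follows from Theorem~\ref{thm:main}.

(ii) Under (C2$'$) the $\xi_i$ are constant. By \eqref{eq:dG} they are homogeneous of degree
$\delta-1\neq0$, so they vanish. Hence (C2$'$) holds exactly when $G$ is constant. By \eqref{eq:O},
$O$ is also homogeneous of degree $\delta-1$, so (C1) holds exactly when $O=0$.

(iii) Here $\delta<1$, and the genus-0 potential is a polynomial in flat coordinates of positive
degrees \cite{D}. Thus $O$ is a polynomial of negative degree, and $O=0$. Strachan \cite{S} proved
that, up to an additive constant,
\[ G=-\frac{(m-2)(m-3)}{24\,m}\log\kappa. \]
Here $\kappa$ is a polynomial defining a component of the caustic, $m=3$ for the groups of type
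$ADE$ (for $A_1$ simply $G=0$), and $m\geq4$ for all other groups. So $G$ is constant exactly for the
$ADE$ groups, and (ii) applies. This recovers the vanishing result of \cite{LW1} for $ADE$
singularities and adds its converse among Coxeter groups.

\section{Further remarks}\label{sec:rem}

Neither of the two conditions in Theorem~\ref{thm:main}(c) implies the other. The Coxeter groups that
are not simply laced satisfy (C1) but not (C2$'$), as we have just seen.

For the opposite direction we use Dubrovin's inversion symmetry \cite[Appendix B]{D}. Start from the
Frobenius manifold of type $A_N$ with $N\geq2$, and let $t=\eta(e,E)/(1-\delta)$. This is a flat
coordinate with gradient $e$. The inversion keeps the product and the canonical coordinates, and
replaces $\eta$ by $\hat\eta=t^{-2}\eta$. Strachan \cite{S} observed that
\[ \hat G=G+\Big(\frac N{24}-\frac12\Big)\log t, \]
so that $G$ is preserved when $N=12$. On the other hand, \eqref{eq:O} and the rule for the Laplacian
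under a conformal change of metric give
\[ \hat O=\hat\Delta L=t^2\Delta L-(N-2)\,t\,e(L)=-N(N-2)\,t. \]
Hence the inversion of $A_{12}$ satisfies (C2) with $C=0$, but it violates (C1). By
Proposition~\ref{prop:Gi}, its genus-2 G-function has $G^{(2)}_i=-\p_it/48\neq0$.

The hypothesis in Corollary~\ref{cor:main}(i) cannot be dropped either. The quantum cohomology of
$\mathbb{P}^1$ satisfies (C1), and (C2) with $C=-1/24$. Doubling its metric leaves $G$ unchanged and
halves $C$. The product of these two Frobenius manifolds satisfies (C1) and (C2$'$), and so has
$G^{(2)}=0$, but it does not satisfy (C2).

Theorem~\ref{thm:main} is a criterion and not a classification. We do not know whether every solution
of (C1) and (C2$'$) is, up to rescaling the metric, a product of the $ADE$ examples of \cite{DLZ}.

\appendix
\section{The genus-2 G-function}\label{sec:G2}

The function defined in \cite[Appendix A]{DLZ}, and reproduced in \cite[Appendix A]{LW1}, has the form
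\[ G^{(2)}=\sum_iG^{(2)}_i(u,u_x)\,u_{i,xx}+\sum_{i\neq j}G^{(2)}_{ij}(u)\frac{u_{j,x}^3}{u_{i,x}}
+\frac12\sum_{i,j}P^{(2)}_{ij}(u)\,u_{i,x}u_{j,x}+\sum_iQ^{(2)}_i(u)\,u_{i,x}^2. \]
Only the coefficients $G^{(2)}_i=G^{(2)}_{i,1}+G^{(2)}_{i,2}$ enter our computations. Put
$\gamma_{ij}=r_{ij}$ for $i\neq j$ and $\gamma_{ii}=0$. Then
\begin{align*}
5760\,G^{(2)}_{i,1}={}&\frac1{u_{i,x}}\Bigg\{\frac{96H_i\,\p_xh_i}{h_i^3}
-\frac{7\,\p_ih_i\,\p_xh_i}{h_i^4}
+\sum_k\bigg(\frac{48\gamma_{ik}H_ku_{k,x}}{h_ih_k}-\frac{\gamma_{ik}\,\p_xh_i}{h_i^2h_k}\\
&\qquad-\frac{5\gamma_{ik}\,\p_kh_k\,u_{k,x}}{h_ih_k^2}
+\frac{3h_k\,\p_i\gamma_{ik}\,u_{k,x}}{h_i^3}+\frac{\p_x\gamma_{ik}}{h_ih_k}
+\frac{2\,\p_k\gamma_{ik}\,u_{k,x}}{h_ih_k}\\
&\qquad-\frac{35\gamma_{ik}^2u_{k,x}}{h_i^2}\bigg)
-\sum_{k,l}\frac{3h_k\gamma_{il}\gamma_{kl}\,u_{k,x}}{h_ih_l^2}\Bigg\},\\[4pt]
5760\,G^{(2)}_{i,2}={}&-\frac{432H_i\,\p_ih_i}{h_i^3}+\frac{38(\p_ih_i)^2}{h_i^4}
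+\sum_k\bigg(\frac{48\gamma_{ik}H_i}{h_ih_k}+\frac{336\gamma_{ik}H_k}{h_ih_k}
-\frac{4\gamma_{ik}\,\p_ih_i}{h_i^2h_k}\\
&-\frac{14\gamma_{ik}\,\p_kh_k}{h_ih_k^2}+\frac{15\gamma_{ik}\,\p_kh_k}{h_i^3}
-\frac{15h_k\,\p_k\gamma_{ik}}{h_i^3}+\frac{2\,\p_i\gamma_{ik}}{h_ih_k}
+\frac{14\,\p_k\gamma_{ik}}{h_ih_k}\\
&+\frac{2h_i\gamma_{ik}\,\p_kh_k}{h_k^4}-\frac{152\gamma_{ik}^2}{h_i^2}
+\frac{4\gamma_{ik}^2}{h_k^2}\bigg)-\sum_{k,l}\frac{2h_i\gamma_{il}\gamma_{kl}}{h_kh_l^2}.
\end{align*}

\end{document}
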